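\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{propo}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Doubly nonlinear anisotropic equations with exponents far apart]{H\"older continuity for doubly nonlinear anisotropic parabolic equations with exponents far apart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study non-negative, locally bounded weak solutions of equations modelled on
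\[
u_t-\sum_{i=1}^N D_i\big(|D_iu^{m_i}|^{p_i-2}D_iu^{m_i}\big)=0,\qquad m_i>0,\quad p_i>1 .
\]
Assign to the $i$-th direction the pair $(p_i-1,\,m_i(p_i-1))$, and to time the pair $(1,1)$. We prove that solutions are H\"older continuous whenever the two entries order these $N+1$ directions in the same way. No bound on the gaps between the exponents is needed, and the result holds for monotone operators with continuous coefficients. Among conditions independent of the dimension this one is also necessary: if it fails, the model equation has a bounded discontinuous solution once the exponents are repeated sufficiently often. For exponents that are not ordered, we prove H\"older continuity in explicit ranges depending on the dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

\noindent This paper concerns the continuity of non-negative solutions to doubly nonlinear anisotropic parabolic equations. The model is
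\begin{equation}\label{model}
u_t-\sum_{i=1}^N D_i\big(|D_iu^{m_i}|^{p_i-2}D_iu^{m_i}\big)=0,\qquad m_i>0,\quad p_i>1 .
\end{equation}
When the exponents do not depend on $i$, the H\"older theory rests on DiBenedetto's intrinsic scaling \cite{DiB} and on the work of Ivanov \cite{Iva} and Porzio and Vespri \cite{PV}. The mixed singular--degenerate regimes were treated recently in \cite{CHSSY,Skr}.

\noindent In the anisotropic case local boundedness has been studied in detail, see \cite{CHSS0}, but continuity is known only in particular situations. For $p_i\equiv2$ we refer to Henriques \cite{Hen}. For $m_i\equiv1$ and $p_i\ge2$, bounded stationary solutions are Lipschitz continuous (Bousquet and Brasco \cite{BB}; see also \cite{ByK}). For $m_i\equiv 1$, Ciani, Mosconi and Vespri \cite{CMV} obtained a Harnack inequality, and hence H\"older continuity, when $2<p_i<p(1+1/N)$, where $p$ is the harmonic mean of the $p_i$. For the anisotropic Trudinger equation, $m_i(p_i-1)\equiv1$, Harnack's inequality holds for all $p_i$ \cite{CHSS2}, but continuity is listed as open in \cite{CGS}. The work closest to ours is that of Ciani, Henriques, Savchenko and Skrypnik \cite{CHSS3}. Building on \cite{CHSS1,CHSS2}, they prove H\"older continuity for general $m_i$ and $p_i$ and measurable coefficients, under smallness conditions on the gaps between the exponents. A condition of this kind appears already in \cite{DGV}.

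\noindent We ask whether the exponents need to be close at all. The answer depends on how they are ordered.

\noindent{\bf Exponents.} We write $z=(z_0,z_1,\dots,z_N)=(t,x)$ and $D_0=\partial_t$, and we set
\[
\sigma_i:=p_i-1,\quad \lambda_i:=m_i(p_i-1)\quad(1\le i\le N),\qquad p_0=\sigma_0=\lambda_0:=1 .
\]
The $i$-th term of \eqref{model} has degree $\lambda_i$ in $u$. To leading order it has degree $\sigma_i$ in a small perturbation of a positive constant. The time derivative has degree one in both senses. We call the exponents \emph{ordered} if
\begin{equation}\label{ord}
(\sigma_i-\sigma_j)(\lambda_i-\lambda_j)\ge0\qquad\text{for all }\ 0\le i,j\le N .
\end{equation}
Subscripts $\pm$ denote the maximum and minimum over $1\le i\le N$. Sums and products run over $1\le i\le N$ unless stated otherwise. Also $p_i':=p_i/(p_i-1)$ and $N/p:=\sum 1/p_i$.

\noindent{\bf Geometric setting.} A box is a product of bounded open intervals. We put $K_\rho:=(-\rho,\rho)^N$ and $Q_\rho:=(-\rho,\rho)^{N+1}$. For $r=(r_0,\dots,r_N)$ with positive entries, $rz:=(r_0z_0,\dots,r_Nz_N)$ and
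\[
B(r):=(-2r_0,-r_0)\times\prod_i(-r_i,r_i).
\]

\noindent{\bf Structure conditions.} In $\Omega_T:=(0,T)\times\Omega$, with $\Omega\subset\R^N$ open, we consider
\begin{equation}\label{eq}
\cL u:=u_t-\dive a(z,u,Du)=0 .
\end{equation}
Given $h=(h_1,\dots,h_N)$ with $h_i>0$, put $h_0:=1$ and, for $s>0$ and $\xi\in\R^N$,
\[
\E(s,\xi):=\sum_i s^{h_i-p_i}|\xi_i|^{p_i},\qquad \Theta_i(s,\xi):=s^{h_i/p_i}\,\E(s,\xi)^{1/p_i'} .
\]
A continuous field $a$ is \emph{of type $h$}, with constant $\Lambda\ge1$, if
\begin{equation}\label{growth}
a(z,s,\xi)\cdot\xi\ge\Lambda^{-1}s\,\E(s,\xi),\qquad |a_i(z,s,\xi)|\le\Lambda\,\Theta_i(s,\xi),
\end{equation}
and
\begin{equation}\label{mono}
\begin{cases}
\big(a(z,s,\xi)-a(z,s,\xi')\big)\cdot(\xi-\xi')\ge0,\\[1mm]
|a_i(z,s,\xi)-a_i(z,s',\xi)|\le\Lambda\,s^{-1}|s-s'|\,\Theta_i(s,\xi)\quad\text{for }s/2\le s'\le 2s .
\end{cases}
\end{equation}
It has \emph{continuous coefficients} if, for a non-decreasing function $\varpi$ with $\varpi(0+)=0$,
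\begin{equation}\label{cont}
|a_i(z,s,\xi)-a_i(z',s,\xi)|\le\varpi(|z-z'|)\,\Theta_i(s,\xi).
\end{equation}
It is \emph{autonomous} if it does not depend on $z$. It is \emph{symmetric} if $\xi\mapsto a(z,s,\xi)$ commutes with the reflection in each coordinate hyperplane.

\noindent For $h=\lambda$, the conditions \eqref{growth} are those of \cite{CHSS3}. The field $a_i=c_i(z)s^{\lambda_i-\sigma_i}|\xi_i|^{p_i-2}\xi_i$ has all the properties \eqref{growth}--\eqref{cont} and is symmetric, provided the $c_i$ are uniformly continuous and lie between two positive constants. This includes \eqref{model}. By \emph{the data} we mean $N$, the exponents and $\Lambda$.

\noindent{\bf Local weak solution.} Let $u\ge0$ be locally bounded, with $D_i\max\{u,\eps\}\in L^{p_i}_{loc}$ for all $i\ge 1$ and $\eps>0$. Its flux is $A:=a(z,u,Du)$ on $\{u>0\}$, and $A:=0$ elsewhere. We call $u$ a local weak solution (super-solution) if $A_i\in L^{p_i'}_{loc}$ and $u_t-\dive A=0$ (respectively $\ge0$) in the sense of distributions. This includes the locally bounded solutions of \cite{CHSS3}. It also includes every locally bounded distributional solution $u\ge0$ of \eqref{model} with $D_iu^{m_i}\in L^{p_i}_{loc}$.

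\noindent{\bf Main Results.}

\begin{theorem}\label{th1}
Let the exponents be ordered, and let $a$ be of type $\lambda$ with continuous coefficients. Then every non-negative, locally bounded, local weak solution to \eqref{eq} is locally H\"older continuous in $\Omega_T$. The H\"older exponent depends only on the data.
\end{theorem}

\begin{theorem}\label{th2}
Suppose that the exponents are not ordered. Then for all large $n$ the equation \eqref{model} in dimension $nN$, with each pair $(p_i,m_i)$ repeated $n$ times, has a bounded, non-negative weak solution with no continuous representative. If \eqref{ord} fails for two indices $i,j\ge1$, this solution can be taken independent of time.
\end{theorem}

\noindent Thus a list of pairs $(p_i,m_i)$ forces continuity, regardless of how many directions carry each pair, \emph{if and only if} it is ordered. Discontinuities occur even for stationary solutions with all $p_i\ge2$ and $m_i\ge1$. For example, in $\R^{16}\times\R^4$,
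\begin{equation}\label{example}
u(x,y)=\frac{|y|^2}{|y|^2+\frac5{64}\big(\sum_{i=1}^{16}|x_i|^{4/3}\big)^3}\qquad\text{solves}\qquad \sum_{i=1}^{16}D_i\big(|D_iu|^2D_iu\big)+\Delta_y\,u^5=0 .
\end{equation}
So the closeness assumption of \cite{CHSS3} cannot simply be deleted, even for the model equation. In a fixed dimension, the ordering can be replaced by explicit inequalities.

\begin{theorem}\label{th3}
Let $a$ be symmetric and of type $\lambda$, with continuous coefficients. The conclusion of Theorem \ref{th1} holds, without \eqref{ord}, in each of the following cases:
\begin{enumerate}
\item[(i)] $\lambda_+\le1$ and $\sum_i(1-\lambda_i)/p_i<1$;
\item[(ii)] $p_+\le2$ and $\sum_i(2-p_i)/p_i<1$;
\item[(iii)] $\lambda_+>1$, $\ \sum_i(\lambda_+-\lambda_i)/p_i<1$ and $\sum_i(2-p_i)_+/p_i<1$;
\item[(iv)] $p_+>2$, $\ \sum_i(p_+-p_i)/p_i<1$ and $\sum_i(1-\lambda_i)_+/p_i<1$.
\end{enumerate}
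\end{theorem}

\noindent The inequality on the sum in (i) is the condition $\varkappa>0$ of \cite{CHSS3}, and the one in (ii) is their condition $p+N(p-2)>0$. For these operators, case (i) is therefore \cite[Theorem 1.1]{CHSS3} with no smallness assumption. Case (iii) replaces the smallness assumptions of \cite[Theorem 1.2]{CHSS3} by explicit ones.

\noindent Our theorems do not contain those of \cite{CHSS3}, because we use the monotonicity of the field and the continuity of its coefficients. Nor do we find the exact range of continuity in a fixed dimension.

\noindent The proof of Theorem \ref{th1} treats time as one more direction. It expands positivity through one group of directions at a time, starting with those of highest degree, in boxes whose sides have very different sizes (Section \ref{S:exp}). Before each step, the super-solution is replaced by the \emph{minimum of finitely many of its translates} in the directions already treated. This prevents the positivity set from drifting in those directions. Condition \eqref{ord} allows the same box to be used for $u$ and for $\sup u-u$ (Section \ref{S:th1}). Theorems \ref{th2} and \ref{th3} are proved in Sections \ref{S:th2} and \ref{S:th3}.

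\noindent{\bf Particular cases.} Condition \eqref{ord} holds in each of the following situations.
\begin{itemize}
\item $\lambda_i\equiv1$, with arbitrary $p_i$. This settles the question of \cite{CGS} on the anisotropic Trudinger equation.
\item $m_i\equiv m\ge1$ with arbitrary $p_i\ge2$, or $m_i\equiv m\le1$ with arbitrary $p_i\le2$.
\item $p_i\equiv p\ge2$ with arbitrary $\lambda_i\ge1$, or $p_i\equiv p\le2$ with arbitrary $\lambda_i\le1$.
\item $p_i\equiv2$, or $m_i\equiv1$, with the other exponents arbitrary.
\end{itemize}

\section{Auxiliary Results}

\noindent Inequalities between functions are meant almost everywhere. The constants $c,C>0$ depend on the data and on the boxes involved. Structure conditions are needed only for $s$ in the range of the functions considered.

\noindent We denote by $\cS_h$ the class of super-solutions $0\le w\le1$ for fields of type $h$ with constant $\Lambda$. We write $w\in\cS_h(\kappa)$ if, in addition, \eqref{cont} holds with $\varpi\equiv\kappa$. So $\cS_h(0)$ corresponds to autonomous fields.

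\subsection{Scaling and energy estimates}
For $k,\theta>0$ consider the change of variables
\begin{equation}\label{scal}
\tilde w(z):=k^{-1}w(\bar z+rz),\qquad r_i:=(\theta k^{h_i-1})^{1/p_i}\quad(0\le i\le N).
\end{equation}
It replaces $a_i$ by $\theta(kr_i)^{-1}a_i\big(\bar z+rz,ks,(k\xi_j/r_j)_j\big)$. Since $\E(ks,(k\xi_j/r_j)_j)=(k/\theta)\E(s,\xi)$, the new field is of type $h$ with the same $\Lambda$. Autonomy and symmetry are preserved.

\noindent The next estimate is a form of \cite[Lemma 2.3]{CHSS1}. Put $\beta:=\min_{i\ge1} h_i/\sigma_i$ and
\[
g_k(w):=\int_w^\infty\big(1-(s/k)^\beta\big)_+ds,\qquad e_k:=(w/k)^\beta\,\E(w,Dw)\,\one_{\{0<w<k\}} .
\]

\begin{lemma}\label{energy}
Let $w$ be a super-solution for a field of type $h$, and let $k>0$. Then $\min\{w,k\}$ is a super-solution. For every Lipschitz function $0\le\zeta\le1$ with compact support in space,
\begin{equation}\label{en}
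\frac d{dt}\int g_k(w)\zeta^{p_+}dx+c\int e_k\zeta^{p_+}dx\le C\sum_{i=0}^Nk^{h_i}\int_{\{w<k\}}|D_i\zeta|^{p_i}dx
\end{equation}
in the sense of distributions in $t$.
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be Lipschitz, non-increasing and constant near $0$, and let $\Phi'=\phi$. As in \cite{AL}, average the inequality for $w$ over $(t-\tau,t)$ and multiply by $\phi(w(t))$. By concavity,
\[
\phi(w(t))\,\big(w(t)-w(t-\tau)\big)\le\Phi(w(t))-\Phi(w(t-\tau)).
\]
Letting $\tau\to0$ gives
\[
\partial_t\Phi(w)-\dive(\phi(w)A)\ge-\phi'(w)A\cdot Dw\ge0 .
\]
The first claim follows as $\phi\to\one_{[0,k]}$.

Now take $\phi(s)=(1-(\max\{s,\eps\}/k)^\beta)_+$, test with $\zeta^{p_+}$, and let $\eps\to0$. The right-hand side above tends to a quantity at least $\beta\Lambda^{-1}e_k$, which is therefore locally integrable. By the choice of $\beta$,
\begin{equation}\label{flux}
|A_i|\le\Lambda\,\Theta_i(w,Dw)\le\Lambda k^{h_i/p_i}e_k^{1/p_i'}\qquad\text{on }\{0<w<k\}.
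\end{equation}
Young's inequality and $g_k\le k$ give \eqref{en}.
\end{proof}

\noindent In the same way, $\max\{u,k\}$ is a sub-solution when $u$ is a solution.

\noindent Let $w\in\cS_h$ and $0<\eps<1$. Then $\mu:=\cL w$ and $\mu_\eps:=\cL\min\{w,\eps\}$ are non-negative measures. The function $W:=\max\{w,\eps\}=w+\eps-\min\{w,\eps\}$ satisfies
\begin{equation}\label{defect}
\cL W=\mu-\mu_\eps .
\end{equation}
By \eqref{en} and \eqref{flux}, on any compact subset $F$ of the domain,
\begin{equation}\label{bounds}
\mu(F)\le C,\qquad\mu_\eps(F)\le C\eps^c,\qquad\|\Theta_i(W,DW)\|_{L^{p_i'}(F)}\le C,\qquad\|D_iW\|_{L^{p_i}(F)}\le C_\eps .
\end{equation}

\subsection{De Giorgi type lemmas}

\begin{lemma}\label{DG}
Let $B\Subset B'$ be boxes and let $0<k\le1$. There is $\nu>0$ such that, if $w\in\cS_h$ in $B'$ and $|\{w<k\}\cap B'|\le\nu$, then $w\ge k/2$ in $B$.
\end{lemma}

\begin{proof}
Let $k_j:=k(1+2^{-j})/2$, let the boxes $B_j$ decrease geometrically from $B'$ to $B$, and put $Y_j:=|\{w<k_j\}\cap B_j|$. By \eqref{en} and H\"older's inequality there is $b>1$ such that
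\[
\sup_t\big|\{x:(t,x)\in B_{j+1},\ w<k_{j+1}\}\big|+\iint_{B_{j+1}\cap\{k/2<w<k_j\}}|Dw|\le Cb^jY_j .
\]
Let $f:=\zeta\min\{1,(k_{j+1}-w)_+/(k_{j+1}-k_{j+2})\}$, where $\zeta$ is a cutoff between $B_{j+2}$ and $B_{j+1}$. On each time slice, Sobolev's inequality gives $\int f\le C|\{f>0\}|^{1/N}\int|Df|$. Hence $Y_{j+2}\le Cb^jY_j^{1+1/N}$ with a larger $b$. So $Y_j\to0$ if $Y_0$ is small.
\end{proof}

\noindent The next statement is De Giorgi's intermediate value lemma, in the parabolic form used by Caffarelli and Vasseur \cite{CV}.

\begin{lemma}\label{IVL}
Let $B^-,B^+\Subset B^*$ be boxes such that $\overline{B^-}$ lies strictly earlier in time than $\overline{B^+}$, and let $\nu>0$. There is $\tau>0$ such that, if $w\in\cS_h$ in $B^*$ and
\[
|\{w=1\}\cap B^-|\ge\nu|B^-|,\qquad|\{1/2<w<1\}\cap B^*|\le\tau|B^*|,
\]
then $w\ge1/2$ in $B^+$.
\end{lemma}

\begin{proof}
Take a box $J\times K$ with $B^\pm\Subset J\times K\Subset B^*$. Apply De Giorgi's isoperimetric inequality in $K$ to $\max\{w,1/2\}$, and use \eqref{en}. This gives
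\[
\int_J|\{w(t)=1\}\cap K|\;|\{w(t)\le1/2\}\cap K|\,dt\le C\iint_{(J\times K)\cap\{1/2<w<1\}}|Dw|\le C\tau^{1-1/p_-}.
\]
Fix a small $\eps>0$. If $\tau$ is small, then outside a set of times of measure at most $\eps$ one of the following holds:
\[
\text{(a)}\quad|\{w(t)<1\}\cap K|\le\eps,\qquad\qquad\text{(b)}\quad|\{w(t)>1/2\}\cap K|\le\eps .
\]
Let $y(t):=\int g_1(w)\zeta^{p_+}dx$, where $\zeta=\zeta(x)$ is a fixed nonzero cutoff in $K$. Then $y\le\eps$ in case (a), and $y\ge c$ in case (b). By \eqref{en}, after discarding a null set of times, $y(t')\le y(t)+C(t'-t)$ for $t<t'$.

If $\eps$ is small in terms of $\nu$, then (a) holds at some time in the time interval of $B^-$. If also $(1+3C)\eps<c$, then (b) cannot hold within time $3\eps$ after a time of type (a). By induction, (a) holds at all later non-exceptional times. So $\{w<1\}$ has measure at most $C\eps$ in a fixed neighbourhood of $\overline{B^+}$, and Lemma \ref{DG} applies.
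\end{proof}

\subsection{Minima, comparison and freezing of the coefficients}
Let $a$ be autonomous and of type $h$. Suppose that $v$ and $W$ take values in $[\eps,M]$, and put
\[
d:=v-W,\qquad F:=a(v,Dv)-a(W,DW),\qquad\cG:=\sum_i\big(|D_iv|^{p_i}+|D_iW|^{p_i}\big).
\]
By \eqref{mono},
\begin{equation}\label{M}
F\cdot Dd\ge\big(a(v,DW)-a(W,DW)\big)\cdot Dd\ge-C_{\eps,M}\,|d|\,\cG .
\end{equation}
This leads to the following standard consequences of Kato's inequality; compare \cite{AL}.

\begin{lemma}\label{Kato}
Let $a$ be autonomous and of type $h$.
\begin{enumerate}
\item[(a)] If $w_1,w_2\in\cS_h(0)$ are super-solutions for $a$, so is $\min\{w_1,w_2\}$.
\item[(b)] Let $v,W$ be as above in a box $D$, with $\cG\in L^1(D)$. Suppose that $\cL v-\cL W\le f+\mu$, where $f$ is bounded and $\mu\ge0$ is a finite measure. If $d_+$ vanishes on the lateral boundary and near the initial time, then for almost every $t$
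\[
\int d_+(t)\,dx\le\iint_{\{d>0\}}f_++\mu(D).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[\delta,\infty)$ and $\chi'\le2/\delta$. Let $\hat\chi(s):=\int_0^s\chi$. By \eqref{M}, the negative part of $\chi'(d)F\cdot Dd$ is at most $C\cG\one_{\{0<d<\delta\}}$. It therefore tends to $0$ in $L^1_{loc}$ as $\delta\to0$.

(a) Take $v=\max\{w_1,\eps\}$ and $W=\max\{w_2,\eps\}$. Mollify the two identities \eqref{defect} in space and time, and multiply them by $1-\chi$ and $\chi$, evaluated at the mollification of $d$. Adding them and removing the mollification, we get
\[
\partial_t\big(v-\hat\chi(d)\big)-\dive\big(a(v,Dv)-\chi(d)F\big)\ge\chi'(d)F\cdot Dd-\mu_{1,\eps}-\mu_{2,\eps}.
\]
As $\delta\to0$, this becomes $\cL\min\{v,W\}\ge-\mu_{1,\eps}-\mu_{2,\eps}$. Now let $\eps\to0$ and use \eqref{bounds}.

(b) In the same way,
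\[
\partial_t\hat\chi(d)-\dive(\chi(d)F)\le-\chi'(d)F\cdot Dd+\chi(d)f+\mu .
\]
Test with products of one-dimensional cutoffs increasing to $1$. Since $\chi(d)$ has zero lateral trace, the one-dimensional Poincar\'e inequality shows that the divergence term vanishes in the limit. Then let $\delta\to0$.
\end{proof}

\begin{lemma}\label{exist}
Let $a$ be autonomous and of type $h$, modified so as to be independent of $s$ for $s\le\eps$ and for $s\ge M$. Let $D$ be a box, let $\psi\ge\eps$ be smooth in $\overline D$, and let $f\ge0$ be bounded. Then $\cL v=f$ has a solution in $D$, continuous in time with values in $L^2$, such that $D_iv\in L^{p_i}(D)$ and $v=\psi$ on the parabolic boundary. It satisfies
\[
\eps\le v\le\max\psi+\int\|f(t)\|_\infty\,dt .
\]
\end{lemma}

\begin{proof}
Replace $a(v,Dv)$ by $a(\bar v(z),Dv)$, with $\bar v\in L^1(D)$ given. The resulting problem is monotone and coercive, so it has a unique solution by the Galerkin--Minty method \cite[Chapter 2]{Lions}. The bounds follow by testing with truncations. By the energy estimate and the Aubin--Lions lemma, the solutions lie in a compact subset of $L^1(D)$. Testing the difference of two solutions with itself shows that $\bar v\mapsto v$ is continuous in $L^1(D)$. Schauder's theorem gives a fixed point.
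\end{proof}

\begin{lemma}\label{freeze}
For all $R\ge1$ and $\tau>0$ there is $\kappa>0$ with the following property. If $w\in\cS_h(\kappa)$ in $Q_{R+1}$, then there is $\tilde w\in\cS_h(0)$ in $Q_R$ with $\|w-\tilde w\|_{L^1(Q_R)}\le\tau$. If the field of $w$ is symmetric, so is that of $\tilde w$.
\end{lemma}

\begin{proof}
Let $a^0(s,\xi):=a(0,s,\xi)$, modified as in Lemma \ref{exist} with $M=1$. Let $\psi$, $f$ and $f'$ be space-time mollifications of $\max\{w,\eps\}$, $\mu$ and $\mu_\eps$. By \eqref{defect},
\[
\psi_t=\dive\big(a^0(\psi,D\psi)+\Xi\big)+f-f'
\]
for a vector field $\Xi$. If the mollification is fine enough, \eqref{cont} and \eqref{bounds} give, in $Q_R$,
\[
\|\Xi_i\|_{p_i'}\le C\kappa,\qquad\|f'\|_1\le C\eps^c,\qquad\|\psi-w\|_1\le C\eps,\qquad\|D_i\psi\|_{p_i}\le C_\eps .
\]
Let $v$ be given by Lemma \ref{exist} for $a^0$, $\psi$ and $f$ in $Q_R$. Define $d$, $F$ and $\cG$ with $W=\psi$ and the field $a^0$. Then \eqref{M} holds, $d$ vanishes on the parabolic boundary, and
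\begin{equation}\label{diff}
d_t=\dive(F-\Xi)+f'.
\end{equation}
Young's inequality gives $F\cdot Dd\ge c_\eps\cG-C_\eps\sum|D_i\psi|^{p_i}$. Testing \eqref{diff} with $\max\{-1,\min\{d,1\}\}$, we obtain $\iint_{\{|d|<1\}}\cG\le C_\eps$ for $\kappa\le1$. So, given an integer $J\ge1$, there is $\delta=2^{-j}$ with $J<j\le2J$ such that
\[
\iint_{\{\delta<|d|<2\delta\}}\cG\le C_\eps/J .
\]
Now test \eqref{diff} with $\operatorname{sign}(d)\min\{1,(|d|/\delta-1)_+\}$. By \eqref{M},
\[
\sup_t\int(|d|-2\delta)_+\,dx\le C_\eps\big(J^{-1}+4^J\kappa\big)+C\eps^c .
\]
Choose $\eps$ small, then $J$ large, and then $\kappa$ small. The function $\tilde w:=\min\{v,1\}$ has the required properties.
\end{proof}

\section{Expansion of positivity in elongated boxes}\label{S:exp}

\noindent Let $0<\nu<1$. We call a box $B$ \emph{$\nu$-expanding for $h$} if there are $\eta,\delta,R>0$ such that $B\cup Q_\delta\subset Q_R$ and, for every $w\in\cS_h(0)$ in $Q_R$,
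\[
|\{w\ge1/2\}\cap B|\ge\nu|B|\quad\Longrightarrow\quad w\ge\eta\ \text{ in }Q_\delta .
\]
This section holds for arbitrary $p_i>1$ and $h_i>0$.

\begin{propo}\label{prop:exp}
Let $i_0,\dots,i_N$ be an enumeration of $\{0,\dots,N\}$ along which $h$ is non-decreasing, and let $0<\nu<1$. Then $B(r)$ is $\nu$-expanding for $h$, provided that each $r_{i_l}$ exceeds a threshold depending only on the data, $\nu$ and $r_{i_{l+1}},\dots,r_{i_N}$.
\end{propo}

\noindent For $I\subset\{0,\dots,N\}$, let $B_I$ and $Q^I_\delta$ be the projections of $B(r)$ and $Q_\delta$ to $\R^I$. If $I$ is empty, these are a single point of measure one. Fix a value $h_*\in\{h_0,\dots,h_N\}$ and split the indices into
\[
L:=\{i:h_i<h_*\},\qquad G:=\{i:h_i=h_*\},\qquad H:=\{i:h_i>h_*\}.
\]
The following lemma moves the directions in $G$ from those where positivity is known in measure to those where it is known near the origin.

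\begin{lemma}\label{step}
Let $\eta,\nu,\delta\in(0,1)$ and the numbers $r_i$, $i\in G$, be given. There are $\eta',\delta'\in(0,1)$ and $\rho>0$ such that the following holds whenever $r_i\ge\rho$ for all $i\in L$. Let $w\in\cS_h(0)$ in a cube $Q_R$, with $R$ large in terms of the preceding parameters and of the $r_i$, $i\in L$. Suppose that
\[
w\ge\eta\ \text{ on }E\times Q^H_\delta,\qquad\text{where}\quad E\subset B_L\times B_G,\quad|E|\ge\nu|B_L||B_G| .
\]
Then
\[
w\ge\eta'\ \text{ on }E'\times Q^{G\cup H}_{\delta'},\qquad\text{where}\quad E'\subset B_L,\quad|E'|\ge\tfrac\nu8|B_L| .
\]
\end{lemma}

\begin{proof}
\emph{Choice of the constants.} Put $\hat r_i:=r_i$ for $i\in G$ and $\hat r_i:=1$ otherwise. Let
\[
B^-:=B(\hat r),\qquad B^+:=Q_b,\qquad B^*:=Q_\ell,\qquad b:=\min\{1,\hat r_0/2\},\quad\ell:=3\max\{1,\hat r_0,\dots,\hat r_N\}.
\]
Let $\tau$ be given by Lemma \ref{IVL} for these boxes and the density $\nu/4$. Fix an integer $J\ge2^{N+4}/(\nu\tau)$.

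For $0<k\le1$, let $\Delta_k$ be the dilation that multiplies $z_i$ by $k^{(h_i-h_*)/p_i}$, for $0\le i\le N$. This is \eqref{scal} with $\theta=k^{1-h_*}$. As $k$ decreases, $\Delta_k$ stretches the directions in $L$, fixes those in $G$ and shrinks those in $H$.

Choose $k_0\le\eta$ so small that $\ell k_0^{(h_i-h_*)/p_i}\le\delta/4$ for $i\in H$. Put
\[
k_j:=2^{-j}k_0,\qquad\eta':=k_J,\qquad\delta':=\tfrac b2\min_{i\in G\cup H}k_J^{(h_i-h_*)/p_i}.
\]
Finally choose $\rho$ so large that $\sum_{i\in L}\ell k_J^{(h_i-h_*)/p_i}\le\nu\rho/2$.

\emph{The minimum of translates.} Let $Y\subset Q^H_{\delta/2}$ be a finite set such that every point of $Q^H_{\delta/4}$ is within distance $\delta'$ of $Y$. Define
\[
v(z_L,z_G,z_H):=\min_{y\in Y}w(z_L,z_G,z_H-y).
\]
By Lemma \ref{Kato}(a), $v\in\cS_h(0)$ with the same field as $w$. In particular $\tau$, and hence $J$, can be used for $v$ whatever the size of $Y$. Moreover $v\ge\eta$ on $E\times Q^H_{\delta/2}$.

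\emph{Choice of the level.} Let $\bar z=(\bar z_L,0,\bar z_H)$, where $(\bar z_L,\bar z_H)$ is uniformly distributed in $B_L\times Q^H_{\delta/4}$. All the boxes $\bar z+\Delta_{k_j}B^*$ with $0\le j<J$ lie in
\[
Z:=2B_L\times Q^G_\ell\times Q^H_{\delta/2},
\]
where $2B_L$ is the box concentric with $B_L$ with doubled sides. The sets $\{k_j/2<v<k_j\}$ are disjoint. So for one of the levels $k=k_j$,
\[
|\{k/2<v<k\}\cap Z|\le|Z|/J .
\]
By Fubini's theorem, the expected density of $\{k/2<v<k\}$ in $\bar z+\Delta_kB^*$ is at most $2^{N+1}/J$. Hence this density exceeds $\tau$ with probability at most $2^{N+1}/(J\tau)\le\nu/8$.

Next consider $\bar z+\Delta_kB^-$. Its projection to $\R^G$ is $B_G$, and its projection to $\R^H$ lies in $Q^H_{\delta/2}$. By the choice of $\rho$, a translation by the $L$-component of a point of $\Delta_kB^-$ moves at most a fraction $\nu/2$ of $B_L$ out of $B_L$. So the expected density of $\{v\ge k\}$ in $\bar z+\Delta_kB^-$ is at least $\nu/2$. Hence this density is at least $\nu/4$ with probability at least $\nu/4$.

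\emph{Conclusion.} With probability at least $\nu/8$, the function $\min\{1,v(\bar z+\Delta_kz)/k\}\in\cS_h(0)$ satisfies both hypotheses of Lemma \ref{IVL}. For such $\bar z$,
\[
v\ge k/2\ge\eta'\qquad\text{in }\bar z+\Delta_kB^+ .
\]
Choose $y\in Y$ with $|y-\bar z_H|\le\delta'$. Then $w\ge\eta'$ in $\bar z-(0,0,y)+\Delta_kB^+$. The half-sides of this box in the directions $G\cup H$ are at least $2\delta'$. It therefore contains $V\times Q^{G\cup H}_{\delta'}$ for an open neighbourhood $V$ of $\bar z_L$.

Let $E'$ be the intersection of $B_L$ with the union of these neighbourhoods, countably many of which suffice. It contains the $L$-component of every such $\bar z$, so $|E'|\ge\nu|B_L|/8$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
Apply Lemma \ref{step} to the distinct values of $h$ in decreasing order. At the first step $H$ is empty, $\eta=1/2$ and $E=\{w\ge1/2\}\cap B(r)$. The conclusion of each step is the hypothesis of the next. Each step imposes a lower bound on the sides in the groups not yet treated, and this bound depends only on the sides in the groups already treated. At the last step $L$ is empty, and the conclusion reads $w\ge\eta'$ in $Q_{\delta'}$.
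\end{proof}

\section{Proving Theorem \ref{th1}}\label{S:th1}

\noindent We call $h$ and $h'$ \emph{compatible} if, for every $\Lambda$, there is a box that is $\nu$-expanding for $h$ and $\nu'$-expanding for $h'$, with $\nu+\nu'<1$.

\noindent Under \eqref{ord}, $\lambda$ and $\sigma$ are compatible. Indeed, both are non-decreasing along one enumeration $i_0,\dots,i_N$, obtained by sorting the sums $\lambda_i+\sigma_i$. We choose $r_{i_N},r_{i_{N-1}},\dots,r_{i_0}$ in turn above both thresholds of Proposition \ref{prop:exp}, with $\nu=\nu'=1/3$. For the same reason, $\sigma$ is always compatible with itself.

\noindent From now on we use only the compatibility of $\lambda$ and $\sigma$.

\subsection{Reducing the oscillation}
For $0<\omega\le M$ and $\theta>0$, put
\begin{equation}\label{radii}
r_i:=\big(\theta M^{\lambda_i-\sigma_i}\omega^{\sigma_i-1}\big)^{1/p_i},\qquad0\le i\le N .
\end{equation}

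\begin{propo}\label{red}
Assume one of the following:
\begin{enumerate}
\item[(I)] $\omega=M$, and $\lambda$ and $\sigma$ are compatible;
\item[(II)] $M-\omega\ge c_0M$ for some $c_0>0$.
\end{enumerate}
There are $\eta,\delta,\kappa\in(0,1/2)$ and $R>1$, depending only on the data and, in case \textup{(II)}, on $c_0$, with the following property. Let $u$ solve \eqref{eq} in $\bar z+rQ_R$, with $M-\omega\le u\le M$, and let $\varpi(\operatorname{diam}rQ_R)\le\kappa$. Then one of the inequalities
\[
u\le M-\eta\omega,\qquad u\ge M-\omega+\eta\omega
\]
holds throughout $\bar z+rQ_\delta$.
\end{propo}

\begin{proof}
Let $U(z):=(u(\bar z+rz)-M+\omega)/\omega\in[0,1]$, and put
\[
w^-:=\min\{1,2U\},\qquad w^+:=\min\{1,2(1-U)\}.
\]
Both are super-solutions, by Lemma \ref{energy} and the sentence following it. We first identify their types.

The field for $w^+$ is
\[
-\frac{2\theta}{\omega r_i}\,a_i\Big(\bar z+rz,\;M-\frac{\omega s}2,\;\Big(-\frac{\omega\xi_j}{2r_j}\Big)_j\Big),\qquad0<s\le1 .
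\]
Here the second argument lies in $[M/2,M]$. By \eqref{radii}, the function $\E$ of type $\lambda$ at these arguments is comparable to $\omega^2(M\theta)^{-1}\sum|\xi_j|^{p_j}$. On the other hand, for type $\sigma$ one has $s\E=\sum|\xi_j|^{p_j}$ and $\Theta_i=(\sum|\xi_j|^{p_j})^{1/p_i'}$. Substitution in \eqref{growth}--\eqref{cont} shows that $w^+\in\cS_\sigma(C\kappa)$, with $C\Lambda$ in place of $\Lambda$.

In case (II) we have $u\in[c_0M,M]$, and the same computation gives $w^-\in\cS_\sigma(C\kappa)$. In case (I), the change of variables is \eqref{scal} with $k=M$, so $w^-\in\cS_\lambda(C\kappa)$.

In either case the two types are compatible. So there is a box $B$ that is $\nu^-$-expanding for the type of $w^-$ and $\nu^+$-expanding for the type of $w^+$, with $\eps:=(1-\nu^--\nu^+)/2>0$. Let $\eta_1,\delta_1\in(0,1/2)$ and $R_1\ge 1$ be constants valid for both, and put $R:=R_1+1$.

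At each point either $w^-=1$ or $w^+=1$. Hence, for one choice of the sign,
\[
|\{w^\pm=1\}\cap B|\ge(\nu^\pm+\eps)|B| .
\]
Apply Lemma \ref{freeze} to this function, with $\tau\le\eps|B|/2$. The resulting $\tilde w$ satisfies $|\{\tilde w\ge1/2\}\cap B|\ge\nu^\pm|B|$. Therefore $\tilde w\ge\eta_1$ in $Q_{\delta_1}$, and so
\[
|\{w^\pm<\eta_1/2\}\cap Q_{\delta_1}|\le2\tau/\eta_1 .
\]
Fix $\tau$ so small that Lemma \ref{DG} applies; this determines $\kappa$. We get $w^\pm\ge\eta_1/4$ in $Q_{\delta_1/2}$. This is the claim, with $\eta=\eta_1/8$ and $\delta=\delta_1/2$.
\end{proof}

\subsection{The iteration}
Let $\eta_I$ be the constant of case (I), and let $\eta_{II}\le\eta_I$ be the constant of case (II) with $c_0=\eta_I$. Take $\delta$, $\kappa$ and $R$ valid for both cases.

Fix a compact set $F\subset\Omega_T$, and let $M_0>0$ bound $u$ in a neighbourhood of $F$. Put $\omega_0:=M_0$ and $\theta_j:=\vartheta^j\theta_0$, with $\vartheta$ to be chosen. For $\bar z\in F$ we construct $M_j$ and $\omega_j$ such that
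\begin{equation}\label{ind}
M_j-\omega_j\le u\le M_j\qquad\text{in }\ \bar z+r^{(j)}Q_R ,
\end{equation}
where $r^{(j)}$ is given by \eqref{radii} with $M_j$, $\omega_j$ and $\theta_j$. Choose $\theta_0$, independently of $\bar z$, so small that \eqref{ind} holds for $j=0$ and $\varpi(\operatorname{diam}r^{(0)}Q_R)\le\kappa$.

Given \eqref{ind}, apply Proposition \ref{red} and put $\omega_{j+1}:=(1-\eta)\omega_j$. If the upper bound improves, put $M_{j+1}:=M_j-\eta\omega_j$. Otherwise put $M_{j+1}:=M_j$.

As long as only the upper bound has improved, $\omega_j=M_j$ and case (I) applies. The first time the lower bound improves, we obtain $M_{j+1}-\omega_{j+1}=\eta_IM_{j+1}$. From then on the lower bound does not decrease and the upper bound does not increase. So case (II) applies at every later step, with $c_0=\eta_I$.

The ratios $M_{j+1}/M_j$ and $\omega_{j+1}/\omega_j$ lie in $[1/2,1]$. Hence
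\[
c\,\vartheta^{1/p_i}\le r_i^{(j+1)}/r_i^{(j)}\le C\vartheta^{1/p_i},\qquad0\le i\le N .
\]
Choose $\vartheta$ so small that the right-hand side is at most $\delta/R$. Then $r^{(j+1)}Q_R\subset r^{(j)}Q_\delta$, and the induction continues.

The box in \eqref{ind} contains the cube centred at $\bar z$ of half-side $\rho_0c_1^j$. Here $c_1\in(0,1)$ depends only on the data, and $\rho_0>0$ does not depend on $\bar z$. The essential oscillation of $u$ in that cube is at most $(1-\eta_{II})^jM_0$. So $u$ has a H\"older continuous representative on $F$, with exponent $\log(1-\eta_{II})/\log c_1$. This proves Theorem \ref{th1}.\qed

\begin{remark}
Case \textup{(II)} needs no assumption on the exponents. So, for all $m_i>0$ and $p_i>1$, a solution is H\"older continuous near every point around which it is bounded away from zero.
\end{remark}

\section{Proving Theorem \ref{th2}}\label{S:th2}

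\noindent We look for a solution depending on two groups of variables, as in Giaquinta's example of an unbounded minimizer \cite{Gia}. Choose two indices violating \eqref{ord}, one of which may be time. Relabel them as $1$ and $2$, so that
\[
a:=\sigma_1-\sigma_2>0,\qquad b:=\lambda_2-\lambda_1>0 .
\]

\subsection{Reduction to an ordinary differential equation}
Let $\alpha\in\{1,2\}$. If $\alpha$ is a spatial index, let $y\in\R^n$ be the corresponding variables, with $n>p_\alpha$, and put
\[
\|y\|:=\Big(\sum_l|y_l|^{p_\alpha'}\Big)^{1/p_\alpha'},\qquad X_\alpha:=\|y\|^{p_\alpha},\qquad c_\alpha:=p_\alpha^{p_\alpha-1}(n-p_\alpha),\qquad\eps_\alpha:=\frac{p_\alpha}{n-p_\alpha}.
\]
We use the well-known identity $|D_l\|y\||^{p_\alpha-2}D_l\|y\|=y_l/\|y\|$. For a function $F$ of $\log X_\alpha$, it gives
\begin{equation}\label{radial}
\sum_lD_l\big(|D_lF|^{p_\alpha-2}D_lF\big)=\frac{c_\alpha}{X_\alpha}\big(\Phi+\eps_\alpha\Phi'\big),\qquad\Phi:=|F'|^{\sigma_\alpha-1}F' .
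\end{equation}
If $\alpha$ is time, we work in $t<0$ and put $X_\alpha:=-t$, $c_\alpha=m_\alpha:=1$ and $\eps_\alpha:=0$. Then the right-hand side of \eqref{radial} equals $-\partial_tF$.

Let $f>0$ be strictly decreasing, and put
\[
u:=f(\tau),\qquad\tau:=\log\frac{c_2X_1}{c_1X_2},\qquad P_\alpha:=|(f^{m_\alpha})'|^{\sigma_\alpha}.
\]
By \eqref{radial}, $u$ solves \eqref{model} in $\{X_1>0,\ X_2>0\}$ if
\begin{equation}\label{ode}
P_1+\eps_1P_1'=e^\tau\big(P_2-\eps_2P_2'\big).
\end{equation}
Note that $\eps:=\eps_1+\eps_2$ is positive and tends to $0$ as $n\to\infty$.

\subsection{A bounded orbit}
Put $\phi:=-f'/f$ and $\psi:=\phi'/\phi$. Then $P_\alpha=(m_\alpha\phi)^{\sigma_\alpha}f^{\lambda_\alpha}$, and \eqref{ode} reads $P_1A_1=e^\tau P_2A_2$, where
\[
A_1:=1+\eps_1(\sigma_1\psi-\lambda_1\phi),\qquad A_2:=1-\eps_2(\sigma_2\psi-\lambda_2\phi).
\]
Let $V:=1-a\psi-b\phi$. Logarithmic differentiation shows that $P_1A_1/(e^\tau P_2A_2)$ is constant exactly when
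\begin{equation}\label{system}
\phi'=\phi\psi,\qquad\Big(\frac{\eps_1\sigma_1}{A_1}+\frac{\eps_2\sigma_2}{A_2}\Big)\psi'=V+\Big(\frac{\eps_1\lambda_1}{A_1}+\frac{\eps_2\lambda_2}{A_2}\Big)\phi\psi .
\end{equation}
Consider the parallelogram $\mathcal R:=\{(\phi,\psi):0\le\phi\le3/b,\ |V|\le1\}$. For small $\eps$ we have $1/2\le A_\alpha\le2$ on $\mathcal R$, and $\mathcal R$ is forward invariant for the following reasons.
\begin{itemize}
\item The line $\phi=0$ is invariant.
\item On $\phi=3/b$ we have $a\psi=-2-V\le-1$, so $\phi'<0$.
\item On $V=\pm1$ we have $\pm\psi'\ge c/\eps$, so $V'=-a\psi'-b\phi\psi$ has the sign opposite to $V$.
\end{itemize}

The point $(0,1/a)$ is an equilibrium of \eqref{system}. Its linearization is triangular, with a negative eigenvalue along the line $\phi=0$ and a second eigenvalue $1/a>0$. So one branch of its unstable manifold lies in $\{\phi>0\}$ and starts in $\mathcal R$. This gives a solution of \eqref{system}, defined on all of $\R$, such that $0<\phi\le3/b$ and $\phi$ decays exponentially as $\tau\to-\infty$. Define
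\[
f(\tau):=f_0\exp\Big(-\int_{-\infty}^\tau\phi\Big).
\]
The constant $P_1A_1/(e^\tau P_2A_2)$ is a positive multiple of $f_0^{-b}$. We choose $f_0$ to make it equal to $1$. Then $f$ is a bounded, strictly decreasing solution of \eqref{ode}, and $(f^m)'$ is bounded for every $m>0$.

\subsection{The weak formulation}
In a spatial group, $|D_lu^m|\le C/\|y\|$ for every $m>0$. Since $n>p_\alpha$, this function belongs to $L^{p_\alpha}_{loc}$. Cutting off the set $\{\|y\|<\delta\}$ produces an error $O(\delta^{n-p_\alpha})$ in the weak formulation. So $u$ is a weak solution across $\{y=0\}$.

If one of the two indices is time, then as $t\uparrow0$ the function $u$ converges almost everywhere to one of the constants $f(\pm\infty)$. We extend $u$ by that constant for $t\ge0$, and it remains a weak solution.

Finally, $u$ is not constant, and it is invariant under the dilations that multiply $X_1$ and $X_2$ by the same factor. So its essential oscillation in every neighbourhood of the origin is $f(-\infty)-f(+\infty)>0$. This proves Theorem \ref{th2}.\qed

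\begin{remark}
To check \eqref{example}, put $\rho:=(\sum|x_i|^{4/3})^{3/4}$ and $D:=|y|^2+c\rho^4$, and let $u=|y|^2/D$. The two terms of the equation equal $-1536\,c^3\rho^8|y|^8D^{-7}$ and $120\,c^2\rho^8|y|^8D^{-7}$. They cancel for $c=5/64$.
\end{remark}

\section{Proving Theorem \ref{th3}}\label{S:th3}

\noindent In this section all fields are symmetric, and the words ``expanding'' and ``compatible'' refer to symmetric fields only. The transformations of Section \ref{S:th1} preserve symmetry. So it suffices to prove that $\lambda$ and $\sigma$ are compatible. Put
\[
\Sigma(h):=\sum_i\frac{\max\{1,h_+\}-h_i}{p_i},\qquad\Sigma_0(h):=\sum_i\frac{(1-h_i)_+}{p_i}.
\]
In each of the cases (i)--(iv), we can name the two vectors $\lambda,\sigma$ as $h,h'$, in some order, so that
\begin{equation}\label{cases}
\Sigma(h)<1,\qquad\text{and}\qquad h_+\le1\ \text{ or }\ \Sigma_0(h')<1 .
\end{equation}

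\subsection{Spreading of mass}
The next lemma plays the role that comparison with Barenblatt solutions plays in \cite{CMV}. We use Aleksandrov reflection as in \cite{FVV}, and level set estimates of the kind introduced in \cite{BG}.

\begin{lemma}\label{mass}
Let $S\subset\R^N$ be a box centred at the origin, and let $M:=1/|S|$. Let $0\le w\le M$ be a super-solution for an autonomous symmetric field of type $h$, with $w=M$ on $(0,\tau)\times S$ for some $\tau>0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\Sigma(h)<1$, $S\subset K_1$, and $T=T_0$, a small constant depending only on the data;
\item[(b)] $\Sigma_0(h)<1$, $S=K_2$, and $T>0$ is arbitrary.
\end{enumerate}
Then $w\ge c$ in $(T,2T)\times K_c$, provided $w$ is a super-solution in $Q_R$. Here $c$ and $R$ depend only on the data and $T$.
\end{lemma}

\begin{proof}
We may assume that $\tau\le T/2$. Let $K=\prod(-R_i,R_i)$ contain $2S$; the $R_i$ are chosen below. For small $\eps>0$, let $v$ be given by Lemma \ref{exist} in $D:=(-1,2T)\times K$, with
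\[
\psi=\eps,\qquad f=\frac M{2\tau}\one_{(0,\tau)\times S}.
\]
Then $\iint f=1/2$, $\ \eps\le v<M$, and $v=\eps$ for $t<0$.

\emph{Comparison and reflection.} The function $f$ vanishes where $v>\max\{w,\eps\}$. By \eqref{defect} and Lemma \ref{Kato}(b),
\[
\sup_t\int\big(v-\max\{w,\eps\}\big)_+dx\le\mu_\eps(D)\longrightarrow0\qquad\text{as }\eps\to0 .
\]
So it suffices to bound $v$ from below, uniformly in $\eps$.

Let $\mathsf r$ be the reflection in a hyperplane $\{x_i=l\}$ with $0<l<R_i$. In $D\cap\{x_i>l\}$ we have $\cL(v\circ\mathsf r)=f\circ\mathsf r\ge f$, and $v\le v\circ\mathsf r$ on the lateral boundary. So $v\le v\circ\mathsf r$ there, by Lemma \ref{Kato}(b). The same argument applies for $l<0$. Consequently,
\begin{equation}\label{decr}
v(t,x)\le v(t,y)\qquad\text{for a.e. }(t,x,y)\text{ with }|y_i|<|x_i|\text{ for all }i .
\end{equation}

\emph{Level sets.} We test the equation with non-decreasing functions of $v$ that vanish at $\eps$. This shows that $\int(v-\eps)\,dx\le1/2$, and that $\int(v-k)_+dx$ is non-increasing for $t>\tau$ when $k\ge\eps$. It also gives
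\begin{equation}\label{diss}
\int\mathcal D_k(t)\,dt\le C\quad\text{for all }k>0,\qquad\text{where}\quad\mathcal D_k(t):=\int_{\{k/2<v<k\}}\E(v,Dv)\,dx .
\end{equation}
Let $k\ge4\eps$, and put $\varphi:=\min\{1,(2v/k-1)_+\}$ and $X(t):=\int\varphi^{p_+}dx$. The Gagliardo--Nirenberg inequality in product form and H\"older's inequality give
\[
X^N\le|\{\varphi>0\}|\prod_i\|D_i\varphi^{p_+}\|_1\le\frac Ck\prod_i\big(k^{-h_i}\mathcal D_k\big)^{1/p_i}X^{1/p_i'} .
\]
Hence $X\le Ck^{-\gamma}\mathcal D_k$, where
\[
\gamma:=\frac pN\Big(1+\sum_i\frac{h_i}{p_i}\Big).
\]
Note that $\Sigma(h)<1$ is equivalent to $\gamma>\max\{1,h_+\}$. Combining the last estimate with \eqref{diss} and the mass bound, we find
\[
|\{v>k\}\cap\{t>0\}|\le C\,Y(k),\qquad Y(k):=\min\{T|K|,\ T/k,\ k^{-\gamma}\}.
\]
When $\eps$ is small, this is trivially true for $k<4\eps$ as well.

\emph{Loss of mass.} Let $\zeta(x)$ be a cutoff in $K$, with $\zeta=1$ on $S$ and $|D_i\zeta|\le C/R_i$. We estimate the flux on each set $\{k/2<v\le k\}$ by \eqref{growth}, \eqref{diss} and H\"older's inequality. For $t>\tau$ this gives
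\[
\int(v-\eps)\zeta\,dx\ge\frac12-\mathcal F,\qquad\mathcal F:=C\sum_i\frac1{R_i}\sum_{k\in2^{\mathbb Z},\ k\le2M}\big(k^{h_i}Y(k)\big)^{1/p_i}.
\]

In case (a), take $R_i=2$. Since $0<h_i<\gamma$, the series over all $k\in2^{\mathbb Z}$ converges, and it tends to $0$ with $T$ by dominated convergence. Fix $T=T_0$ so that $\mathcal F\le1/4$. For $t>T$ we also have
\[
\int(v-k)_+dx\le\frac2T\iint(v-k)_+\le\frac CT\,k^{1-\gamma}.
\]
Since $\gamma>1$, this is at most $1/8$ for a level $k=k_*$ depending only on the data.

In case (b), choose $\alpha_i>(1-h_i)_+/p_i$ with $\sum\alpha_i=1$, and take $R_i=V^{\alpha_i}$ with $V$ large. Since $M\le1$, the inner sum is at most $C_TV^{(1-h_i)_+/p_i}\log V$. So $\mathcal F\le1/4$ for large $V$. Here we put $k_*:=1$.

In both cases $\int_K\min\{v,k_*\}\,dx\ge1/8$ for $T<t<2T$. Hence $|\{v(t)\ge c\}|\ge c$. If $c'$ is small, a part of this set of positive measure lies in $\{|x_i|>c'\text{ for all }i\}$. By \eqref{decr}, $v(t)\ge c$ in $K_{c'}$.
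\end{proof}

\noindent By \eqref{scal} and truncation, case (a) takes the following form. Let $\Sigma(h)<1$, let $k,\theta>0$, and put $r_i=(\theta k^{h_i-1})^{1/p_i}$. Let $w\in\cS_h(0)$ satisfy $w\ge\eta$ on $(0,\tau)\times S$, where $S$ is a box centred at the origin. If
\begin{equation}\label{hyp}
S\subset\prod_i(-r_i,r_i)\qquad\text{and}\qquad k\prod_ir_i\le\eta|S|,
\end{equation}
then
\begin{equation}\label{spread}
w\ge ck\qquad\text{in }\ (T_0\theta,2T_0\theta)\times\prod_i(-cr_i,cr_i).
\end{equation}
Observe that $k\prod r_i=(k^{\gamma-1}\theta)^{N/p}$.

\subsection{Compatibility}
We first record a clustering property. Let $B$ be a box and $0<\nu<1$. If $w\in\cS_h(0)$ in a large neighbourhood of $B$, and $|\{w\ge1/2\}\cap B|\ge\nu|B|$, then
\begin{equation}\label{cluster}
w\ge\eta\ \text{ in }z^1+Q_\delta\qquad\text{for some }z^1=(t_1,x^1)\in B .
\end{equation}
Here $\eta$ and $\delta$ depend only on the data, $\nu$ and the side lengths of $B$.

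To see this, take a $\nu/2$-expanding box $B_0$ from Proposition \ref{prop:exp}. By \eqref{scal} with $k=1$ and small $\theta$, we may assume that $B_0$ lies in an arbitrarily small neighbourhood of the origin. The density of $\{w\ge1/2\}$ in $z^1+B_0$, averaged over $z^1\in B$, is then at least $\nu/2$. This gives \eqref{cluster}.

\medskip\noindent{\bf The case $h_+\le1$.} Let $B=B(r)$ be $1/3$-expanding for $h'$. We show that it is also $1/3$-expanding for $h$.

Start from \eqref{cluster}. Divide the segment from $z^1$ to the origin into $n$ equal parts, and define $\theta$ by $\frac32T_0\theta=|t_1|/n$. Recall that $|t_1|$ and $|x^1|$ are bounded, and that $|t_1|$ is bounded away from zero, in terms of $B$. Since $p_i>1$, we can fix $n$, depending only on $B$ and the data, such that $|x_i^1|/n\le\frac c2\theta^{1/p_i}$ for all $i$.

For $k\le1$, the radii in \eqref{hyp} are at least $\theta^{1/p_i}$, because $h_i\le1$. Also $k\prod r_i\to0$ as $k\to0$, because $\gamma>1$. So, given a lower bound for $w$ near one division point, we can satisfy \eqref{hyp} there by taking first $S$ and then $k$ small. Then \eqref{spread} gives a lower bound near the next division point. After $n$ steps we reach the origin, and all the constants are independent of $w$. Thus $h$ and $h'$ are compatible.

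\medskip\noindent{\bf The case $\Sigma_0(h')<1$.} For $T\ge1$, consider the boxes $B_T:=(-T-3,-T)\times K_4$. By Lemma \ref{DG} there is $\nu'<1$, independent of $T$, such that for $w\in\cS_{h'}(0)$
\[
|\{w\ge1/2\}\cap B_T|\ge\nu'|B_T|\quad\Longrightarrow\quad w\ge1/4\ \text{ in }(-T-2,-T-1)\times K_2 .
\]
Apply Lemma \ref{mass}(b) to $\min\{w,4^{-N}\}$, starting at time $-T-2$ and with $\frac23(T+2)$ in place of $T$. It shows that every $B_T$ is $\nu'$-expanding for $h'$.

Put $\nu:=(1-\nu')/2$, and let $w\in\cS_h(0)$ satisfy $|\{w\ge1/2\}\cap B_T|\ge\nu|B_T|$. Then \eqref{cluster} holds with $\eta$ and $\delta$ independent of $T$. Take $S=K_\delta$, and define $\theta$ and $k$ by
\[
\tfrac32T_0\theta=|t_1|,\qquad(k^{\gamma-1}\theta)^{N/p}=\eta|S| .
\]
Then $r_i^{p_i}$ is a constant multiple of $\theta^{(\gamma-h_i)/(\gamma-1)}$, which tends to infinity with $T$. Fix $T$ so large that \eqref{hyp} holds and $cr_i\ge5$ for all $i$. By \eqref{spread}, applied at $z^1$, the function $w$ has a uniform positive lower bound in a fixed neighbourhood of the origin. So $B_T$ is $\nu$-expanding for $h$. Since $\nu+\nu'<1$, the vectors $h$ and $h'$ are compatible.

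\medskip\noindent By \eqref{cases}, one of these two cases applies. The iteration of Section \ref{S:th1} now proves Theorem \ref{th3}.\qed

\end{document}
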